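\documentclass[a4paper,oneside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hy}{\mathbb H^3}
\newcommand{\Hb}{\overline{\mathbb H}{}^3}
\newcommand{\C}{\mathbb C}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wt}{\widetilde}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\begin{document}

\begin{center}
{\Large A short proof of volume rigidity for representations of fundamental
groups of cusped $3$-manifolds}

\vskip5mm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a cusped hyperbolic $3$-manifold. Francaviglia proved that a
representation of $\pi_1(M)$ into ${\rm PSL}(2,\C)$ has a well-defined volume,
and that a representation of volume $\pm\vol(M)$ is conjugate to the holonomy.
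We give a short proof. The conjugating isometry comes from the Cauchy criterion
for convergence in measure, which we check by moving the vertices of a large
tetrahedron one at a time. Besides elementary hyperbolic geometry and the
theorems of Stokes and Fubini, we need only the fact that the ideal tetrahedra
of maximal volume are the regular ones.
\end{abstract}

\section{Introduction}

Let $M$ be an oriented cusped $3$-manifold and let $\rho$ be a representation of
$\pi_1(M)$ into $G={\rm PSL}(2,\C)={\rm Isom}^+(\Hy)$. Dunfield~\cite{D} attached
a volume to $\rho$: one pulls back the volume form of $\Hy$ by a {\em
pseudo-developing map}, that is, an equivariant map which is a geodesic cone on
each cusp, and integrates over $M$. Francaviglia~\cite{F} showed that the
resulting number $\vol(\rho)$ is independent of the map, and proved the rigidity
theorem which is our subject.

\medskip\noindent
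{\bf Theorem \ref{t rig}} {\em Let $M=\Gamma\backslash\Hy$, with $\Gamma<G$, be a
non-compact hyperbolic manifold of finite volume. Every representation
$\rho:\Gamma\to G$ satisfies $|\vol(\rho)|\leq\vol(M)$. If equality holds, there
is an isometry $\varphi$ of $\Hy$ with $\rho(\gamma)=\varphi\gamma\varphi^{-1}$
for all $\gamma\in\Gamma$, so $\rho$ is discrete and faithful. If
$\vol(\rho)=\vol(M)$, then $\varphi\in G$.}
\medskip

(In~\cite[Theorem 6.1]{F} the conclusion $\varphi\in G$ is stated for both signs.
As conjugation in $G$ preserves volume, $\varphi$ has to reverse the orientation
when $\vol(\rho)=-\vol(M)$.)

The closed case is due to Gromov, Thurston and Goldman (see~\cite[Theorem 6.4]{Th}
and~\cite[Theorem 6.1]{D}), and the cusped case was also obtained by
Klaff~\cite{Kl}. We know of three methods of proof. The one in~\cite{F} follows
Thurston. It uses infinite smeared cycles, builds a boundary map from an
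exponential volume estimate, the Borel--Cantelli lemma and a summation of angles,
shows by a Lebesgue density argument that this map does not collapse tetrahedra,
and then quotes the classification of measurable maps preserving regular
tetrahedra. Francaviglia and Klaff~\cite{FK} use the natural maps of Besson,
Courtois and Gallot, whose Jacobians, limits and behavior in the cusps must be
controlled. Bucher, Burger and Iozzi~\cite{BBI} use continuous and relative
bounded cohomology and a measurable boundary map; their volume is identified with
Dunfield's in~\cite{Ki}. Both~\cite{FK} and~\cite{BBI} also cover higher
dimensions. The recent proofs of Mostow's theorem in~\cite{S} and~\cite{X} rely on
an equivariant quasi-isometry, which is not available for a general $\rho$.

Our argument is the following. Let $f$ be a suitable pseudo-developing map, and
let $Y$ be a compact tetrahedron close to a fixed regular ideal tetrahedron $T$.
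If $\vol(\rho)=\vol(M)$, then for most $g\in G$ the four points $f(gY)$ span an
almost maximal volume, so they look like the image of $T$ under some isometry
$F_Y(g)$. {\em Three} of the four points already determine this isometry, up to a
small error. Hence we can move the vertices of $Y$ towards $T$, one at a time and
as far as we like, and the total change in $F_Y(g)$ is the sum of just four small
errors. So $F_Y$ converges in measure as $Y\to T$, and the limit turns out to be
$g\mapsto\varphi g$. No rate of convergence is needed, and no collapse can occur,
because the limit is taken in $G$ itself. We use no bounded cohomology,
amenability, ergodicity or barycenters.

To our knowledge this Cauchy argument (Proposition~\ref{p lim}) is new. The other
ingredients are adapted from earlier work. Proposition~\ref{p av} is Thurston's
smearing~\cite[Chapter 6]{Th}, in the form of~\cite[Theorem 2]{BBI} but with
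finite vertices, and the reflection in its proof is used as in~\cite[\S2]{BBI}.
The tiling argument at the end of the proof of Theorem~\ref{t rig} is
Gromov's~\cite[\S6.3]{Th}. Encoding the images of regular tetrahedra by a map
$G\to G$ is also known (see~\cite[Lemma 3.4]{BFS}), but there the map is derived
from a boundary map which has been constructed beforehand. A formula
like~(\ref{e V}) is used for surfaces in~\cite{KM}.

Section~\ref{s def} fixes the notation. In Section~\ref{s vol} we show that
$\vol(\rho)$ is well-defined, and in Section~\ref{s rig} we prove
Theorem~\ref{t rig}. Section~\ref{s simp}, which is not needed for rigidity,
recovers the other two results of~\cite{F} on $\vol(\rho)$: the bound by the
simplicial volume and the computation from an ideal triangulation. No result
of~\cite{F} or~\cite{D} is assumed.

\section{General definitions}\label{s def}

We write $\omega$ for the volume form of $\Hy$ and $(z,h)\in\C\times\mathbb R^+$
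for half-space coordinates. A {\em tetrahedron} is a point $X$ of $(\Hb)^4$. It is
{\em compact} if it lies in $(\Hy)^4$, and $\vol(X)$ is the signed volume of its
convex hull. Statements about limits of lines and convex hulls are to be read in
the Klein model, where these are Euclidean. We fix a positively oriented regular
ideal tetrahedron $T=(\xi_0,\dots,\xi_3)$ with vertex set
$\{\infty,0,1,e^{i\pi/3}\}$, and we put $v_3=\vol(T)$.

We use two classical facts. First, $G$ acts simply transitively on triples of
distinct points of $\partial\Hy$, and the orbit maps are homeomorphisms. Second,
the volume of an ideal tetrahedron is a continuous function of its dihedral
angles on the closed triangle
$\{\theta_i\geq0,\ \theta_1+\theta_2+\theta_3=\pi\}$, with a unique maximum at the
center (Milnor; see~\cite[Appendix]{Mi} or~\cite[Chapter 7]{Th}). Every
tetrahedron lies in an ideal one, so $|\vol|\leq v_3$. Also $\vol(Y)\to v_3$ as
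$Y\to T$, since the hull of $Y$ eventually contains any compact subset of the
interior of the hull of $T$.

\begin{defi}[Straightening]
For $Y=(y_0,\dots,y_k)\in(\Hy)^{k+1}$, let $[Y]:\Delta^k\to\Hy$ be the straight
simplex, given in the hyperboloid model by normalizing $\sum t_iy_i$. For a smooth
singular simplex $\sigma$ in $\Hy$ with vertices $Y$, let
$H_\sigma:[0,1]\times\Delta^k\to\Hy$ be the geodesic homotopy from $[Y]$ to
$\sigma$. If $k=2$ we put $c(\sigma)=\int H_\sigma^*\omega$.
\end{defi}

The cochain $c$ is $G$-invariant, is continuous in the $C^1$ topology, and
vanishes on simplices contained in a geodesic. If $k=3$, Stokes' theorem for
$H_\sigma^*\omega$ reads
\begin{equation}\label{e str}
\int_\sigma\omega-\vol(Y)=c(\partial\sigma).
\end{equation}

\begin{defi}[Cusped manifold]
A {\em cusped manifold} is a connected oriented $3$-manifold of the form
$M=K\cup(\partial K\times[0,\infty))$, where the {\em core} $K$ is compact and
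bounded by tori. We put $\Gamma=\pi_1(M)$ and denote by $\wt K$ the preimage of
$K$ in the universal cover $\wt M$. The letter $P$ stands for a component of
$\partial\wt K$, and $\Gamma_P$ for its stabilizer, which is Abelian.
\end{defi}

\begin{defi}[Pseudo-developing map]
Let $\rho:\Gamma\to G$ be a representation. A {\em system of apexes} is a
$\rho$-equivariant assignment $a:P\mapsto a_P\in\Hb$. A piecewise smooth
$\rho$-equivariant map $D:\wt M\to\Hy$ is {\em pseudo-developing} if there are
$t_0$ and a system of apexes such that, for each $P$ and $x\in P$, the path
$t\mapsto D(x,t)$, $t\geq t_0$, is a unit-speed ray to $a_P$ if
$a_P\in\partial\Hy$, and is the constant $a_P$ otherwise.
\end{defi}

With ideal apexes this is the definition used in~\cite{F}. Interior apexes let us
include the case of a group $\rho(\Gamma_P)$ with no fixed point at infinity,
which is left to the reader there.

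An Abelian subgroup of $G$ is conjugate to a group of maps $z\mapsto vz$, to a
group of maps $z\mapsto z+v$, or to $\{z\mapsto\pm z^{\pm1}\}$. So it fixes a
point of $\Hb$, and systems of apexes exist. The list also shows that, for any
system of apexes, each $P$ is of one of two types (if both apply, we choose the
first):
\begin{itemize}
\item[(A)] $\rho(\Gamma_P)$ preserves a geodesic $L_P$ whose closure contains
$a_P$;
\item[(B)] in suitable coordinates, $a_P=\infty$ and $\rho(\Gamma_P)$ consists of
translations.
\end{itemize}
Equivariant maps into $\Hy$, into an invariant geodesic or into an invariant
horosphere are sections of bundles with contractible fibers. So they exist, and
can be extended from the cusps or from $\partial\wt K$. In particular
pseudo-developing maps exist.

\section{Volume of representations}\label{s vol}

Choose primitives $\beta_p$ of $\omega$, for $p\in\Hb$, such that
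$g^*\beta_{gp}=\beta_p$ for all $g\in G$. For ideal $p$ these are the translates
of $\beta_\infty=-\frac1{2h^2}\,dx\wedge dy$, where $z=x+iy$. For interior $p$,
average any primitive over the compact stabilizer of one point and translate.

Let $f:\wt M\to\Hy$ be piecewise smooth and $\rho$-equivariant, and let $a$ be a
system of apexes. The forms $f^*\beta_{a_P}$ on the sets $P\times[0,\infty)$
descend to a primitive $f^*\beta_a$ of $f^*\omega$ on the cusps of $M$. Put
\begin{equation}\label{e V}
V=\int_Kf^*\omega-\int_{\partial K}f^*\beta_a .
\end{equation}

\begin{teo}\label{t wd}
The number $V$ is independent of $f$, $a$ and $K$. For every pseudo-developing map
$D$, the form $D^*\omega$ is integrable on $M$ and $\int_MD^*\omega=V$.
\end{teo}

\begin{proof}
Two choices of $f$ are joined by the geodesic homotopy $H$, which is equivariant.
By Stokes' theorem on $[0,1]\times K$ and on $[0,1]\times\partial K$, both
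integrals in~(\ref{e V}) change by $\int_{[0,1]\times\partial K}H^*\omega$. So $V$
is independent of $f$.

Given two systems $a$ and $a'$, choose $f$ so that, whenever $a_P\neq a'_P$, it
maps $P$ into the geodesic through these two points, which is
$\rho(\Gamma_P)$-invariant. On such a $P$ every $2$-form pulls back to zero. So
$V$ is independent of $a$. By Stokes' theorem $V$ does not change when $K$ is
enlarged, and any two cores lie in a third.

Finally, take $f=D$ with its own apexes. Far out in a cusp, either $D$ is
constant, or $D(x,t)=(w(x),e^tu(x))$ in coordinates with $a_P=\infty$. Hence
$D^*\omega$ and $D^*\beta_a$ are $O(e^{-2t})$ on $\partial K\times[0,\infty)$, and
we conclude by letting $K$ exhaust $M$.
\end{proof}

\begin{defi}
The {\em volume} of $\rho$ is $\vol(\rho)=V$.
\end{defi}

\begin{remark}\label{r sign}
If $r$ is a reflection, then $r\circ D$ is pseudo-developing for $r\rho r^{-1}$.
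Thus $\vol(r\rho r^{-1})=-\vol(\rho)$.
\end{remark}

\section{Rigidity of representations}\label{s rig}

\begin{teo}\label{t rig}
Let $M=\Gamma\backslash\Hy$, with $\Gamma<G$, be a non-compact hyperbolic manifold
of finite volume. Every representation $\rho:\Gamma\to G$ satisfies
$|\vol(\rho)|\leq\vol(M)$. If equality holds, there is an isometry $\varphi$ of
$\Hy$ with $\rho(\gamma)=\varphi\gamma\varphi^{-1}$ for all $\gamma\in\Gamma$, so
$\rho$ is discrete and faithful. If $\vol(\rho)=\vol(M)$, then $\varphi\in G$.
\end{teo}

By Theorem~\ref{t wd} we may compute $\vol(\rho)$ with a convenient smooth
pseudo-developing map $f:\Hy\to\Hy$. Take horospherical cusps, so that in suitable
coordinates $P\times[0,\infty)$ is the horoball $\{h\geq1\}$, with $h=e^t$, and
$\Gamma_P$ is a lattice in $\C$. In type (A), let $f$ map the horoball into $L_P$.
In type (B), the homomorphism $\rho:\Gamma_P\to\C$ extends to an
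$\mathbb R$-linear map $\ell:\C\to\C$, and we let $f$ agree on the horoball with
$$f_\ell(z,h)=(\ell(z),h).$$

Let $\mu$ be the $G$-invariant probability measure on $\Gamma\backslash G$. For a
compact tetrahedron $Y$ put
$$E(Y)=\int_{\Gamma\backslash G}\vol(f(gY))\,d\mu(g),$$
where maps are applied to tetrahedra vertex by vertex.

\begin{prop}\label{p av}
For every compact tetrahedron $Y$ and every reflection $r$,
$$E(Y)-E(rY)=2\,\frac{\vol(\rho)}{\vol(M)}\,\vol(Y).$$
\end{prop}

Fix a probability measure $\nu$ on $G$ with the same null sets as Haar measure. If
$(N,d)$ is a complete separable metric space, then the Borel maps $G\to N$, modulo
null sets, form a complete metric space under $\int\min(1,d(u,u'))\,d\nu$.
Convergence in this space is {\em convergence in measure}. We have $u_n\to u$ in
measure if and only if every subsequence has a further subsequence tending to $u$
almost everywhere. In particular, convergence in measure is preserved by
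translations of the variable $g$. We take for $N$ either the closed ball $\Hb$, or
$G$ with a left-invariant Riemannian metric.

\begin{prop}\label{p lim}
Suppose that $\vol(\rho)=\vol(M)$. Then there is a Borel map $F:G\to G$ such that
$F(\gamma g)=\rho(\gamma)F(g)$ for all $\gamma\in\Gamma$ and almost all $g$, and
such that for $i=0,\dots,3$
$$f(gy)\to F(g)\xi_i\quad\text{in measure, as $y\in\Hy$ tends to $\xi_i$.}$$
\end{prop}

Note that $y$ may approach $\xi_i$ in any manner. We first deduce the theorem from
the two propositions.

\begin{proof}[Proof of Theorem~\ref{t rig}]
Since $|E|\leq v_3$, letting $Y\to T$ in Proposition~\ref{p av} gives the
inequality. In the case of equality we may assume, by Remark~\ref{r sign}, that
$\vol(\rho)=\vol(M)$.

Let $k\in G$. Replacing $g$ by $gk$ in Proposition~\ref{p lim}, we see that
$f(gy)\to F(gk)\xi_i$ as $y\to k\xi_i$. So the limit in measure
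$\psi_\eta(g)=\lim_{y\to\eta}f(gy)$ exists for {\em every} $\eta\in\partial\Hy$,
and
\begin{equation}\label{e psi}
\psi_{k\xi_i}(g)=F(gk)\xi_i\quad\text{for almost all }g.
\end{equation}
If a map from the open ball to a metric space has a limit at every boundary point,
then these limits depend continuously on the point. Hence $\eta\mapsto\psi_\eta$
is continuous, and the set
$$Z=\{\eta\in\partial\Hy:\ \psi_\eta(g)=F(g)\eta\text{ for almost all }g\}$$
is closed. By~(\ref{e psi}) it contains the vertices of $T$. Suppose that it
contains three vertices of $kT$. Then, by~(\ref{e psi}), the isometries $F(gk)$
and $F(g)k$ agree at three of the $\xi_i$, so
\begin{equation}\label{e F}
F(gk)=F(g)k\quad\text{for almost all }g,
\end{equation}
and therefore $Z$ contains the fourth vertex of $kT$ as well.

An equilateral triangle in $\C$ forms a regular ideal tetrahedron with $\infty$,
and also with its own center (invert in the circumscribed circle). As
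$\infty\in Z$, it follows that if $Z$ contains two points of $\C$ at distance $s$,
then it contains all the vertices of a tiling by equilateral triangles of side
$s$. It then contains the centers of these triangles, and hence two points at
distance $s/\sqrt3$. By iteration $Z$ is dense, so $Z=\partial\Hy$.

Thus~(\ref{e F}) holds for every $k\in G$. By Fubini's theorem there is $g_0$ with
$F(g_0k)=F(g_0)k$ for almost all $k$. This means that $F(g)=\varphi g$ almost
everywhere, where $\varphi=F(g_0)g_0^{-1}$. The equivariance of $F$ now reads
$\varphi\gamma=\rho(\gamma)\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p av}]
Put $\lambda=\vol(\rho)/\vol(M)$ and write $f^*\omega=J\omega$. The function $J$
is $\Gamma$-invariant, and it is bounded because it equals $0$ or $\det\ell$ on
each horoball. For every $x\in\Hy$, the map $g\mapsto gx$ carries $\mu$ to the
normalized volume of $M$, so $\int J(gx)\,d\mu(g)=\lambda$. By Fubini's theorem,
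the mean of $\int_{[gY]}f^*\omega$ is therefore $\lambda\vol(Y)$.

For $W\in(\Hy)^3$, we claim that the continuous function
$g\mapsto c(f\circ[gW])$ on $\Gamma\backslash G$ is bounded. Outside a compact
subset of $\Gamma\backslash G$, the triangle $[gW]$ lies in one of the horoballs,
and there are finitely many of these modulo $\Gamma$. In type (A) the function is
then zero. In type (B) it equals $c(f_\ell\circ[gW])$. Now $f_\ell$ intertwines the
isometry $(z,h)\mapsto(sz+v,sh)$, where $s>0$ and $v\in\C$, with the isometry
$(z,h)\mapsto(sz+\ell(v),sh)$. So $g\mapsto c(f_\ell\circ[gW])$ is left-invariant
under a group which is transitive on $\Hy$, hence cocompact in $G$. This proves
the claim.

We can thus define $B(W)=\int c(f\circ[gW])\,d\mu(g)$. Applying~(\ref{e str}) to
$\sigma=f\circ[gY]$ and integrating, we get
$$\lambda\vol(Y)-E(Y)=\sum_{i=0}^3(-1)^iB(y_0,\dots,\widehat{y_i},\dots,y_3).$$
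The function $B$ is $G$-invariant. Any triple $W$ is fixed by some reflection, so
$rW$ lies in the $G$-orbit of $W$, and $B(rW)=B(W)$. Hence the right-hand side is
the same for $Y$ and for $rY$. Since $\vol(rY)=-\vol(Y)$, the formula follows by
subtraction.
\end{proof}

To prove Proposition~\ref{p lim} we attach an isometry to each compact tetrahedron
$X=(x_0,\dots,x_3)$. If $\vol(X)\neq0$, prolong the edges $x_0x_1$ and $x_2x_3$ to
complete geodesics, and let $x_i^*$ be the endpoint beyond $x_i$. The ideal
tetrahedron $X^*=(x_0^*,\dots,x_3^*)$ contains $X$ and has the same orientation.
Let $\kappa(X)\in G$ send $\xi_i$ to $x_i^*$ for $i=0,1,2$. On these tetrahedra
$\kappa$ is continuous and $\kappa(gX)=g\kappa(X)$. If $\vol(X)=0$, put
$\kappa(X)=1$.

\begin{lemma}\label{l fit}
Let $X_n$ and $X_n'$ be compact tetrahedra whose volumes tend to $v_3$.
\begin{enumerate}
\item[(i)] $\kappa(X_n)^{-1}X_n\to T$.
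\item[(ii)] If $X_n$ and $X_n'$ differ only in the $j$-th vertex, then
$\kappa(X_n)^{-1}\kappa(X_n')\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $\kappa(X_n)=1$. Then $X_n^*$ shares its first three
vertices with $T$ and $\vol(X_n^*)\to v_3$, so $X_n^*\to T$ by Milnor's result.
Let $X$ be a limit point of $(X_n)$. Then $x_0,x_1$ lie on the closed edge
$\xi_0\xi_1$ in this order (possibly coinciding), and likewise $x_2,x_3$ on
$\xi_2\xi_3$. If $X\neq T$, the hull of $X$ misses a vertex of $T$, and so it
misses a closed ball $Q$ in the interior of the hull of $T$. For large $n$ this
ball lies inside $X_n^*$ and outside $X_n$. Then $\vol(X_n)\leq v_3-\vol(Q)$, a
contradiction.

(ii) For each $i\neq j$ choose $i'\notin\{i,j\}$, and let $\eta_{i,n}$ be the
endpoint of the ray from the $i'$-th vertex of $X_n$ through its $i$-th vertex.
These three points are the same for $X_n$ and $X_n'$. By (i), both
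$\kappa(X_n)^{-1}\eta_{i,n}$ and $\kappa(X_n')^{-1}\eta_{i,n}$ tend to $\xi_i$. So
$\kappa(X_n)^{-1}\kappa(X_n')$ carries one ideal triple tending to
$(\xi_i)_{i\neq j}$ to another, and hence tends to $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p lim}]
For a compact tetrahedron $Y$ put $F_Y(g)=\kappa(f(gY))$. Since $E(rY)\geq-v_3$,
Proposition~\ref{p av} gives
$$\int_{\Gamma\backslash G}\big(v_3-\vol(f(gY))\big)\,d\mu(g)
\leq2\,\big(v_3-\vol(Y)\big).$$
The integrand is non-negative. So every sequence $Y_n\to T$ has a subsequence
along which
\begin{equation}\label{e ae}
\vol(f(gY_n))\to v_3\quad\text{for almost all }g\in G.
\end{equation}

Let $Y_n\to T$ and $Y_n'\to T$. We claim that $d(F_{Y_n},F_{Y_n'})\to0$ in
measure. If $Y_n$ and $Y_n'$ differ only in the $j$-th vertex, this follows
from~(\ref{e ae}), Lemma~\ref{l fit}(ii) and the left-invariance of $d$. In
general we pass from $Y_n$ to $Y_n'$ in four steps, changing one vertex at each
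step. The intermediate sequences also tend to $T$, so the claim follows from the
triangle inequality.

The claim is the Cauchy criterion for $F_Y$ as $Y\to T$. Hence $F_Y$ converges in
measure to a Borel map $F:G\to G$. Any sequence $Y_n\to T$ has a subsequence along
which~(\ref{e ae}) holds and $F_{Y_n}\to F$ almost everywhere. Along it, for
almost all $g$, we have $F_{Y_n}(\gamma g)=\rho(\gamma)F_{Y_n}(g)$ for large $n$,
and by Lemma~\ref{l fit}(i)
$$f(gY_n)=F_{Y_n}(g)\cdot\big(F_{Y_n}(g)^{-1}f(gY_n)\big)\longrightarrow F(g)T.$$
So $F$ is equivariant, and $f(gY)\to F(g)T$ in measure as $Y\to T$. Taking $i$-th
vertices gives the last assertion.
\end{proof}

Theorem~\ref{t rig} is now proved. The same proof, with the cusps omitted, applies
to closed manifolds.

\section{Comparison with simplicial volume}\label{s simp}

In this section $M$ is any cusped manifold and $\rho:\Gamma\to G$ is any
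representation. Let $C=\sum\lambda_i\sigma_i$ be a real singular chain
representing the fundamental class of $(K,\partial K)$, and let $X_i$ be the
$4$-tuple of vertices of a lift of $\sigma_i$. For an equivariant map
$u:\wt K\to\Hb$, not necessarily continuous, put
$\vol(u,C)=\sum\lambda_i\vol(u(X_i))$.

\begin{prop}\label{p cyc}
If $u$ is constant on each component of $\partial\wt K$, then
$\vol(u,C)=\vol(\rho)$.
\end{prop}

\begin{proof}
The values $a_P=u(P)$ form a system of apexes. We can make $C$ smooth by a
homotopy which fixes the vertices. Write $\partial C=\sum m_j\tau_j$, and lift
each $\tau_j$ to a simplex $\wt\tau_j$, with vertices $W_j$, in a component of
$\partial\wt K$ whose apex we call $a_j$.

Let $f:\wt M\to\Hy$ be smooth and equivariant. Signed volume is a cocycle on
$\Hb$, so by the prism formula $\vol\circ f-\vol\circ\,u$ is the coboundary of the
$\Gamma$-invariant cochain
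$$(x_0,x_1,x_2)\mapsto
\sum_{k=0}^2(-1)^k\vol\big(u(x_0),\dots,u(x_k),f(x_k),\dots,f(x_2)\big).$$
On $W_j$ only the term $k=0$ survives. Together with~(\ref{e str})
and~(\ref{e V}), this gives
$$\vol(\rho)-\vol(u,C)=\sum_jm_j\Big(\vol(a_j,f(W_j))+c(f\circ\wt\tau_j)
-\int_{f\circ\wt\tau_j}\beta_{a_j}\Big).$$

The left-hand side does not depend on $f$. On components of type (A), let $f$ take
values in $L_P$; then all three terms vanish. On components of type (B), let
$f(x)=(w(x),s)$, with $w:P\to\C$ a fixed equivariant map and $s$ a constant. The
three terms are unchanged by the isometry $(z,h)\mapsto(z/s,h/s)$, which turns
$f\circ\wt\tau_j$ into $(s^{-1}w\circ\wt\tau_j,1)$. As $s\to\infty$ this simplex
tends in $C^1$ to a constant, so the three terms tend to zero.
\end{proof}

The relative simplicial volume $\|(K,\partial K)\|$ is the infimum of
$\sum|\lambda_i|$ over all such chains $C$. Since $|\vol|\leq v_3$, we get at once:

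\begin{cor}
$|\vol(\rho)|\leq v_3\,\|(K,\partial K)\|$.
\end{cor}

Finally, suppose that $M$ has an ideal triangulation, with $K$ the union of the
truncated tetrahedra. The corners of a lifted tetrahedron $\Delta$ correspond to
components $P_0,\dots,P_3$ of $\partial\wt K$, which we order according to the
orientation of $M$. Given a system of apexes, for instance that of a
pseudo-developing map, the straight volume of $\Delta$ is
$v_\Delta=\vol(a_{P_0},\dots,a_{P_3})$.

\begin{cor}
$\vol(\rho)=\sum_\Delta v_\Delta$, where $\Delta$ runs over the tetrahedra of $M$.
\end{cor}

\begin{proof}
Let $C$ be given by the barycentric subdivision of the truncated tetrahedra. Label
each vertex of $C$ by a corner of the open ideal simplex containing it; for a
vertex on $\partial K$, use the corner which is cut off there. Let $u$ send each
lifted vertex to the apex of its label, and extend $u$ equivariantly with
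$u(P)=a_P$. In each $\Delta$, a simplex of $C$ with a repeated label contributes
$0$ to $\vol(u,C)$, and one with four different labels contributes $\pm v_\Delta$.
These signs add up to $1$ by the oriented Sperner lemma, applied after coning the
four truncation triangles to their corners, which adds no fully labelled simplex.
Now apply Proposition~\ref{p cyc}.
\end{proof}

\begin{thebibliography}{BBI}

\bibitem[BFS]{BFS} U. Bader, A. Furman, R. Sauer, {\em Integrable measure
equivalence and rigidity of hyperbolic lattices}, Invent. Math. 194 (2013),
313--379; arXiv:1006.5193.

\bibitem[BBI]{BBI} M. Bucher, M. Burger, A. Iozzi, {\em A dual interpretation of
the Gromov--Thurston proof of Mostow rigidity and volume rigidity for
representations of hyperbolic lattices}, in: Trends in Harmonic Analysis,
Springer, 2013, 47--76; arXiv:1205.1018.

\bibitem[D]{D} N. M. Dunfield, {\em Cyclic surgery, degrees of maps of character
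curves, and volume rigidity for hyperbolic manifolds}, Invent. Math. 136 (1999),
623--657.

\bibitem[F]{F} S. Francaviglia, {\em Hyperbolic volume of representations of
fundamental groups of cusped $3$-manifolds}, Int. Math. Res. Not. 2004, no.~9,
425--459; arXiv:math/0305275.

\bibitem[FK]{FK} S. Francaviglia, B. Klaff, {\em Maximal volume representations
are Fuchsian}, Geom. Dedicata 117 (2006), 111--124.

\bibitem[Ki]{Ki} S. Kim, {\em On the equivalence of the definitions of volume of
representations}, Pacific J. Math. 280 (2016), 51--68; arXiv:1404.3822.

\bibitem[Kl]{Kl} B. Klaff, Ph.D. thesis, University of Illinois at Chicago, 2003.

\bibitem[KM]{KM} V. Koziarz, J. Maubon, {\em Harmonic maps and representations of
non-uniform lattices of ${\rm PU}(m,1)$}, Ann. Inst. Fourier 58 (2008), 507--558.

\bibitem[Mi]{Mi} J. Milnor, {\em Hyperbolic geometry: the first 150 years}, Bull.
Amer. Math. Soc. 6 (1982), 9--24.

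\bibitem[S]{S} R. E. Schwartz, {\em Mostow rigidity made easier},
arXiv:2512.09774.

\bibitem[Th]{Th} W. P. Thurston, {\em The geometry and topology of
three-manifolds}, lecture notes, Princeton University, 1980.

\bibitem[X]{X} G. Xu, {\em A harmonic-map proof of Mostow rigidity},
arXiv:2607.26677.

\end{thebibliography}

\end{document}
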